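\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[A short proof of $L^p$ estimates for Riesz transforms]{A short proof of $L^p$ estimates for positivity-preserving Riesz transforms related to Schr\"odinger operators}
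\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kucharski and Wr\'obel that the Riesz transforms $V^a(-\frac12\Delta+V)^{-a}$, $a>0$, are bounded on $L^\infty(\R^d)$ and $L^1(\R^d)$ when $V$ has constant, power or exponential order at infinity. One estimate along Brownian paths covers both spaces, all three classes and all $a$. The argument also gives their general criteria, and shows that their hypotheses for $L^\infty$ already suffice for $L^1$. Their result for arbitrary potentials, in the range $1<p\le2$, $a\le 1/p$, is proved without complex interpolation.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a non-negative locally integrable function on $\R^d$, $d\ge1$. This note concerns the Schr\"odinger operator
\[
L=-\tfrac12\Delta+V
\]
and its positivity-preserving Riesz transforms
\begin{equation}\label{eq:R}
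R_V^af(x)=V(x)^aL^{-a}f(x),\qquad L^{-a}f=\frac1{\Gamma(a)}\int_0^\infty e^{-tL}f\;t^{a-1}\,dt,\qquad a>0,
\end{equation}
with $R_V^0=I$. Our goal is a simple proof of the following main result of Kucharski and Wr\'obel \cite[Corollaries 4.6 and 5.6]{KW}. As in that paper, \emph{globally} means almost everywhere outside some compact set.

\begin{theoremx}[Corollary \ref{cor:ex}]\label{thm:A}
Let $0\le V\in L^\infty_{\rm loc}$ be globally comparable to one of the functions
\[
1,\qquad |x|^\alpha\quad(\alpha>0),\qquad \beta^{|x|}\quad(\beta>1).
\]
Then for every $a>0$ the operator $R_V^a$ is bounded on $L^\infty$ and on $L^1$.
\end{theoremx}

\noindent Only two features of these potentials matter. The first is the exponential decay of the semigroup: for some $C,\delta>0$,
\begin{equation}\label{eq:ED}\tag{ED}
\|e^{-tL}\one\|_\infty\le Ce^{-\delta t},\qquad t>0.
\end{equation}
The second is that $1+V\approx w$ almost everywhere on $\R^d$, where $w>0$ and $\log w$ is Lipschitz. Borrowing a term used for weights, we then call $V$ \emph{moderate}.

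\begin{theoremx}[Theorem \ref{thm:main}]\label{thm:B}
If $V$ is moderate and \eqref{eq:ED} holds, then $R_V^a$ is bounded on $L^p$ for all $a>0$ and all $1\le p\le\infty$.
\end{theoremx}

\noindent The proof has two steps. Up to time $2$, the values of $w$ along a Brownian path started at $x$ differ from $w(x)$ by at most a random factor $\Lambda$, whose law does not depend on $x$ and has all moments. Integrating in $t$ \emph{before} taking the expectation bounds the small-time part of \eqref{eq:R} by a multiple of $\E\Lambda^{2a}$, on $L^\infty$ and on $L^1$ alike. The semigroup law then dominates the whole integral by a convergent series of copies of its small-time part.

In \cite{KW} Theorem \ref{thm:A} is deduced from criteria involving three integrals $I^a(V)$, $J^a(V)$ and $K^a_c(V)$, which measure the local oscillation of $V$; the first is recalled in \eqref{eq:I}. We do not need these for Theorem \ref{thm:A}, but no generality is lost by avoiding them.

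\begin{theoremx}[Proposition \ref{pro:I} and Corollary \ref{cor:I}]\label{thm:C}
Let $0\le V\in L^\infty_{\rm loc}$ and $b>0$. Then $I^b(V)$ is globally bounded if and only if $V$ is moderate. If this is so and \eqref{eq:ED} holds, then $R_V^a$ is bounded on $L^p$ for all $a>0$ and all $1\le p\le\infty$.
\end{theoremx}

\noindent This contains the $L^\infty$ criterion \cite[Theorem 4.5]{KW} and the three $L^1$ criteria \cite[Theorems 5.4, 5.5 and 5.8]{KW}. It shows that the condition on $I^a(V)$ does not depend on $a$, and that the conditions on $J^a(V)$ and $K_c^a(V)$ and the restrictions on $a$ in those theorems can be dropped.

For completeness we also give an elementary proof of the result on arbitrary potentials \cite[Theorem 2.5]{KW}, and of the interpolation theorem \cite[Theorem 2.4]{KW} behind it.

\begin{theoremx}[Theorem \ref{thm:gen}]\label{thm:D}
If $0\le V\in L^1_{\rm loc}$, $1<p\le2$ and $0\le a\le1/p$, then $R_V^a$ is bounded on $L^p$.
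\end{theoremx}

\noindent Here H\"older's inequality takes the place of Stein's interpolation theorem, and the heat maximal function takes the place of the imaginary powers of $L$. Both devices are classical: the first is the usual way to interpolate positive operators, and the second is a splitting in the manner of Hedberg \cite{He}.

Let us place these results among earlier ones. The $L^1$ bound for $R_V^1$ is well known, see \cite{Ka} and \cite[Theorem 4.3]{AB}, and $R_V^{1/2}$ was treated on $L^p$, $1<p\le2$, by Sikora \cite{Sik}. Reverse H\"older potentials were studied by Shen \cite{Sh} and by Auscher and Ben Ali \cite{AB}. The conclusion of Theorem \ref{thm:A} is due to Dziuba\'nski \cite{Dz1} for non-negative polynomials; see also \cite{BT} for $V=|x|^2$. For $a=1$ the question is close to that of describing the domain of $L$, which has been studied under conditions on $\nabla V$, see e.g.\ \cite{Da,MPRS}. After \cite{KW}, Kucharski \cite{Ku} obtained dimension-free bounds for sums of one-dimensional potentials of order $|x_i|^\alpha$, $0<\alpha\le2$. Dziuba\'nski \cite{Dz3} proved the $L^1$ bound for all potentials when $d=1$ and $a\le1$, using H\"older's inequality against the case $a=1$. Neither result covers Theorem \ref{thm:A}, of which we know no proof other than the original one. A vector-valued magnetic version of Theorem \ref{thm:D} is proved in \cite{ALLOR}, again by complex interpolation.

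From \cite{KW} we keep the Feynman--Kac formula, the splitting at a fixed time, and the reduction to the two functions $V^aL^{-a}\one$ and $L^{-a}(V^a)$. The semigroup law is used for large times on $L^\infty$ in \cite[Lemma 4.4]{KW}, and on $L^1$ for $a\le1$ in \cite[Section 5]{Ku}. What we remove are the dyadic decompositions of the path space, the law of the Brownian local time, and the separate large-time arguments on $L^1$ for power and for exponential growth, the second of which rests on the Mehler kernel.

Section \ref{sec:def} contains the definitions and the proof of Theorem \ref{thm:D}. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:main}, which uses nothing from Section \ref{sec:def} beyond its first two paragraphs. Theorem \ref{thm:C} is proved in Section \ref{sec:I}.

\subsection*{Notation}
We write $L^p=L^p(\R^d)$ and use $\|\cdot\|_p$ for the norms of both functions and operators. The constant function $1$ is denoted by $\one$, and $B(x,r)$ is a closed Euclidean ball. The relation $F\approx G$ means that $C^{-1}G\le F\le CG$ for some constant $C$. Functions are taken to be Borel, $V$ is taken to be finite everywhere, and $0\cdot\infty=0$. Results of \cite{KW} are numbered as in the arXiv version.

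\section{Definitions and $L^p$ boundedness for general potentials}\label{sec:def}

Let $0\le V\in L^1_{\rm loc}$. The operator $L$ is the non-negative self-adjoint operator on $L^2$ determined by the closed form
\begin{equation}\label{eq:form}
\|L^{1/2}u\|_2^2=\tfrac12\|\nabla u\|_2^2+\|V^{1/2}u\|_2^2,\qquad u\in H^1(\R^d),\quad V^{1/2}u\in L^2.
\end{equation}
Let $(X_t)_{t\ge0}$ be a standard Brownian motion, started at $x$ under $\PP_x$. The Feynman--Kac formula \cite[Theorem 6.2]{Sim} states that for $f\in L^2$, $t>0$ and a.e.\ $x$,
\begin{equation}\label{eq:FK}
e^{-tL}f(x)=\E_x\big[e^{-A_t}f(X_t)\big],\qquad A_t=\int_0^tV(X_s)\,ds.
\end{equation}
We use \eqref{eq:FK} and \eqref{eq:R} to define $e^{-tL}f$, $L^{-a}f$ and $R_V^af$, with values in $[0,\infty]$, for every $f\ge0$. Since $X_t$ has a density for $t>0$, changing $V$ or $f$ on a null set does not change \eqref{eq:FK}. We call $R_V^a$ bounded on $L^p$ if $\|R_V^af\|_p\le C\|f\|_p$ for all $f\ge0$. It then extends by linearity to $L^p$, with $|R_V^af|\le R_V^a|f|$. By monotone convergence this agrees with the definitions in \cite{KW}.

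For all $f,g\ge0$ we have
\begin{equation}\label{eq:basic}
e^{-(t+s)L}f=e^{-tL}e^{-sL}f,\qquad \int g\,e^{-tL}f\,dx=\int f\,e^{-tL}g\,dx.
\end{equation}
The first identity is the Markov property, and the second follows from self-adjointness and monotone convergence. Positivity, \eqref{eq:basic} and Tonelli's theorem give
\begin{equation}\label{eq:test}
\|R_V^a\|_\infty\le\|V^aL^{-a}\one\|_\infty,\qquad \|R_V^a\|_1\le\|L^{-a}(V^a)\|_\infty .
\end{equation}

We turn to Theorem \ref{thm:D}, starting with the two standard endpoint bounds.

\begin{pro}\label{pro:end}
We have $\|R_V^1\|_1\le1$ and $\|R_V^{1/2}\|_2\le1$.
\end{pro}

\begin{proof}
Along each path, $\int_0^TV(X_t)e^{-A_t}\,dt=1-e^{-A_T}\le 1$ as long as $A_T<\infty$, and the integrand vanishes once $A_t=\infty$. Hence $L^{-1}V\le1$, and \eqref{eq:test} gives the first bound. For $0\le f\in L^2$ and $\varepsilon>0$, \eqref{eq:form} and the spectral theorem give
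\[
\|V^{1/2}(L+\varepsilon)^{-1/2}f\|_2\le\|L^{1/2}(L+\varepsilon)^{-1/2}f\|_2\le\|f\|_2 .
\]
As $\varepsilon\downarrow0$, the function $(L+\varepsilon)^{-1/2}f=\pi^{-1/2}\int_0^\infty e^{-\varepsilon t}e^{-tL}f\,t^{-1/2}\,dt$ increases to $L^{-1/2}f$. This gives the second bound.
\end{proof}

It is convenient to put $U_a=\Gamma(a)R_V^a$, so that
\begin{equation}\label{eq:U}
U_af(x)=\int_0^\infty(tV(x))^a\,\E_x\big[e^{-A_t}f(X_t)\big]\,\frac{dt}t .
\end{equation}
The case $p_0=1$ of the next result is \cite[Theorem 2.4]{KW}.

\begin{theorem}\label{thm:int}
For $j=0,1$ let $a_j>0$ and $1\le p_j<\infty$, and suppose that $R_V^{a_j}$ is bounded on $L^{p_j}$. If $0<\theta<1$, $a=\theta a_0+(1-\theta)a_1$ and $1/p=\theta/p_0+(1-\theta)/p_1$, then
\[
\|U_a\|_p\le\|U_{a_0}\|_{p_0}^\theta\|U_{a_1}\|_{p_1}^{1-\theta}.
\]
\end{theorem}

\begin{proof}
Let $f\ge0$ with $\|f\|_p=1$, and put $f_j=f^{p/p_j}$. Then $\|f_j\|_{p_j}=1$ and $f=f_0^\theta f_1^{1-\theta}$. H\"older's inequality in \eqref{eq:U}, for the measure $e^{-A_t}\,d\PP_x\,dt/t$, gives
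\[
U_af\le(U_{a_0}f_0)^\theta(U_{a_1}f_1)^{1-\theta}.
\]
Now take $L^p$ norms and apply H\"older's inequality in $x$.
\end{proof}

Let $f^*=\sup_{t>0}e^{t\Delta/2}|f|$. This is dominated by the Hardy--Littlewood maximal function, so $\|f^*\|_p\le m_p\|f\|_p$ with a finite constant $m_p$ for every $p>1$.

\begin{theorem}\label{thm:gen}
If $1<p\le2$ and $0<a\le1/p$, then $\Gamma(a)\|R_V^a\|_p\le m_p/a+\pi^{1-1/p}$.
\end{theorem}

\begin{proof}
By Proposition \ref{pro:end}, $\|U_1\|_1\le1$ and $\|U_{1/2}\|_2\le\sqrt\pi$. Hence $\|U_{1/p}\|_p\le\pi^{1-1/p}$; for $p<2$ this is Theorem \ref{thm:int} with $\theta=2/p-1$. Let $f\ge0$ and split \eqref{eq:U} at $tV(x)=1$. Below this point we use $e^{-tL}f\le f^*$, and above it we use $(tV(x))^a\le(tV(x))^{1/p}$. The result is
\[
U_af\le a^{-1}f^*+U_{1/p}f.\qedhere
\]
\end{proof}

\section{$L^\infty$ and $L^1$ boundedness for moderate potentials}\label{sec:main}

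We first record a sufficient condition for \eqref{eq:ED}. It is \cite[Lemma 4.1]{KW} without the explicit value of $\delta$, which we do not need. Exponential stability of Schr\"odinger semigroups is studied in much greater generality in \cite{ArB,Ba}.

\begin{lemma}\label{lem:ED}
Let $H$ be a hyperplane and let $c,N>0$. If $V(x)\ge c$ for a.e.\ $x$ with $\dist(x,H)>N$, then \eqref{eq:ED} holds.
\end{lemma}

\begin{proof}
Let $\tau\in[0,1]$ be the measure of the set of $s\in[0,1]$ for which $\dist(X_s,H)>N$. This inequality holds whenever the component of $X_s-x$ normal to $H$, directed away from $H$, exceeds $N$. So, with $Z$ a standard normal variable,
\[
\E_x\tau\ge\eta:=\int_0^1\PP(\sqrt s\,Z>N)\,ds>0,\qquad x\in\R^d.
\]
By convexity $e^{-c\tau}\le1-(1-e^{-c})\tau$. Therefore $e^{-L}\one(x)\le\E_xe^{-c\tau}\le q$, where $q=1-(1-e^{-c})\eta<1$. The semigroup law gives $e^{-tL}\one\le q^{\lfloor t\rfloor}$.
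\end{proof}

After multiplying $w$ by a constant, the statement that $V$ is moderate reads as follows: for some $\kappa>0$ and $Q\ge1$,
\begin{equation}\label{eq:mod}
w\le1+V\le Qw\quad\text{a.e.},\qquad w(y)\le e^{\kappa|x-y|}w(x)\quad\text{for all }x,y\in\R^d.
\end{equation}

\begin{theorem}\label{thm:main}
If \eqref{eq:mod} and \eqref{eq:ED} hold, then $R_V^a$ is bounded on $L^p$ for all $a>0$ and all $1\le p\le\infty$.
\end{theorem}

\begin{proof}
Changing $V$ on a null set, we may assume that \eqref{eq:mod} holds everywhere. For $f\ge0$ put
\[
Sf=\int_0^2e^{-tL}f\;t^{a-1}\,dt .
\]

{\bf Small times.} Let $M=\sup_{s\le2}|X_s-x|$ and $\Lambda=e^{\kappa M}\ge1$. The law of $M$ under $\PP_x$ does not depend on $x$, and the reflection principle in each coordinate gives $\PP_x(M>r)\le4d\,e^{-r^2/(4d)}$. Thus all moments of $\Lambda$ are finite and independent of $x$. By \eqref{eq:mod}, for $t\le2$,
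\[
w(x)/\Lambda\le w(X_t)\le\Lambda w(x),\qquad\text{and so}\qquad A_t\ge tw(x)/\Lambda-2 .
\]
Hence, by \eqref{eq:FK}, both $w(x)^aS\one(x)$ and $S(w^a)(x)$ are at most
\begin{equation}\label{eq:small}
e^2\,\E_x\Big[(\Lambda w(x))^a\int_0^\infty e^{-tw(x)/\Lambda}\,t^{a-1}\,dt\Big]
=e^2\,\Gamma(a)\,\E_x\big[\Lambda^{2a}\big]=:C_0 .
\end{equation}

{\bf All times.} For $k\ge1$ and $1\le t\le2$ we have $(t+k)^{a-1}\le(1+k)^a\,t^{a-1}$. Splitting $[0,\infty)$ into $[0,2]$ and the intervals $[k+1,k+2]$, we get
\[
\Gamma(a)L^{-a}f=Sf+\sum_{k\ge1}\int_1^2e^{-(t+k)L}f\;(t+k)^{a-1}\,dt\le\sum_{k\ge0}(1+k)^a\,Se^{-kL}f .
\]
Moreover $Se^{-kL}f=e^{-kL}Sf$ by \eqref{eq:basic}. Put $q_k=\|e^{-kL}\one\|_\infty$ and $D=\sum_{k\ge0}(1+k)^aq_k$, which is finite by \eqref{eq:ED}. Taking $f=\one$ and $f=w^a$ and using \eqref{eq:small}, we obtain almost everywhere
\begin{align*}
\Gamma(a)\,w^aL^{-a}\one&\le\sum_{k\ge0}(1+k)^a\,q_k\,w^aS\one\le C_0D,\\
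\Gamma(a)\,L^{-a}(w^a)&\le\sum_{k\ge0}(1+k)^a\,e^{-kL}S(w^a)\le C_0D .
\end{align*}
Since $V\le Qw$, \eqref{eq:test} shows that $R_V^a$ is bounded on $L^\infty$ and on $L^1$. For $1<p<\infty$ it remains to integrate H\"older's inequality $(R_V^af)^p\le(R_V^a\one)^{p-1}R_V^a(f^p)$.
\end{proof}

Theorem \ref{thm:A} now follows at once.

\begin{cor}\label{cor:ex}
Let $0\le V\in L^\infty_{\rm loc}$ be globally comparable to $1$, to $|x|^\alpha$ with $\alpha>0$, or to $\beta^{|x|}$ with $\beta>1$. Then $R_V^a$ is bounded on $L^p$ for all $a>0$ and all $1\le p\le\infty$.
\end{cor}

\begin{proof}
Let $w(x)$ be $1$, $(1+|x|)^\alpha$ or $\beta^{|x|}$, respectively. Then $\log w$ is Lipschitz. We have $1+V\approx w$ a.e.\ outside a large ball by assumption, and a.e.\ inside it because both functions lie between positive constants there. So $V$ is moderate. Also $V\ge c>0$ a.e.\ outside a ball, so Lemma \ref{lem:ED} gives \eqref{eq:ED}, and Theorem \ref{thm:main} applies.
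\end{proof}

\begin{remark}
The same proof works when $|x|$ is replaced by any other norm of $x$.
\end{remark}

\section{$L^p$ boundedness under the integral condition}\label{sec:I}

In this section $0\le V\in L^\infty_{\rm loc}$. For $s\ge1$ and $b>0$ define, following \cite{KW},
\begin{equation}\label{eq:I}
\begin{split}
\rho_x(s)&=\sup\{r\ge0: V(y)\ge V(x)/s\text{ for a.e.\ }y\in B(x,r)\},\\
I^b(V)(x)&=\int_1^{\max(1,V(x))}s^{b-1}e^{-\rho_x(s)^2/(4d)}\,ds,
\end{split}
\end{equation}
where $e^{-\infty}=0$. The function $\rho_x$ is non-decreasing.

\begin{pro}\label{pro:I}
For each $b>0$, the function $I^b(V)$ is globally bounded if and only if $V$ is moderate.
\end{pro}

\begin{proof}
Suppose that $I^b(V)\le C$ a.e.\ outside a compact set $F$. Choose $u>1$ so large that $V\le u$ a.e.\ on $F$ and $b^{-1}(u^b-1)e^{-1/(4d)}>C$. For a.e.\ $x$ with $V(x)>u$ we have
\[
C\ge I^b(V)(x)\ge b^{-1}(u^b-1)\,e^{-\rho_x(u)^2/(4d)},
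\]
and therefore $\rho_x(u)>1$. For these $x$, and trivially for those with $V(x)\le u$, it follows that
\[
1+V(x)\le(1+u)(1+V(y))\qquad\text{for a.e.\ }y\in B(x,1).
\]
Put $h=\log(1+V)$ and $K=\log(1+u)$. By Fubini's theorem and symmetry, $|h(x)-h(y)|\le K$ for a.e.\ pair $(x,y)$ with $|x-y|\le1$. Let $\varphi\ge0$ be a smooth function supported in $B(0,1)$ with integral $1$, and let $g=h*\varphi$. For a.e.\ $x$,
\[
|g(x)-h(x)|\le K,\qquad
|\nabla g(x)|=\Big|\int(h(y)-h(x))\nabla\varphi(x-y)\,dy\Big|\le K\|\nabla\varphi\|_1 .
\]
As $g$ is smooth, it is Lipschitz. Since $1+V\approx e^g$ a.e., $V$ is moderate.

Conversely, assume \eqref{eq:mod}, and take $x$ with $V(x)\le Qw(x)$. If $2Q\le s\le V(x)$, then for a.e.\ $y$ with $|x-y|\le\kappa^{-1}\log(s/(2Q))$ we have
\[
1+V(y)\ge w(y)\ge\frac{2Qw(x)}s\ge\frac{2V(x)}s\ge1+\frac{V(x)}s .
\]
Thus $\rho_x(s)\ge\kappa^{-1}\log(s/(2Q))$ for such $s$, and
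\[
I^b(V)(x)\le\frac{(2Q)^b}b+\int_{2Q}^\infty s^{b-1}\exp\Big(-\frac{\log^2(s/(2Q))}{4d\kappa^2}\Big)\,ds .
\]
The right-hand side is finite and independent of $x$.
\end{proof}

Together with Theorem \ref{thm:main}, this gives the remaining part of Theorem \ref{thm:C}.

\begin{cor}\label{cor:I}
If \eqref{eq:ED} holds and $I^b(V)$ is globally bounded for some $b>0$, then $R_V^a$ is bounded on $L^p$ for all $a>0$ and all $1\le p\le\infty$.
\end{cor}

\begin{remark}
In each of Theorems 4.5, 5.4, 5.5 and 5.8 of \cite{KW}, the potential is locally bounded and some $I^b(V)$ is globally bounded. Three of them assume \eqref{eq:ED}. Theorem 5.5 assumes instead that $V(x)\ge c|x|^2$ globally, which implies \eqref{eq:ED} by Lemma \ref{lem:ED}. So all four are cases of Corollary \ref{cor:I}.
\end{remark}

\end{document}
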